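\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand{\zs}{\mathbb{Z}}
\newcommand{\rs}{\mathbb{R}}
\newcommand{\cs}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ha}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\newtheorem{Theorem}{Theorem}
\newtheorem{Propo}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\title{Limit laws for embedded trees: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a uniform plane tree with $n$ edges, labelled from the root by
increments $\pm1$. Bousquet-M\'elou found the limit laws of its largest
label, of the number of nodes having a given label, and of the number of
nodes whose label is at least a given value. These laws describe the
support, the density and the distribution function of the integrated
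superBrownian excursion.

We give a short and self-contained proof of the three theorems, in which
every computation can be done by hand. The generating functions obey a
single quadratic equation. On a suitable circle this equation is a
contraction, so that an approximate solution is all one needs, and an
elementary differential equation provides one. No bivariate series is
computed and no singularity is located. The Laplace transforms are shown
to converge in the whole complex plane.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A \emph{labelled tree} is a plane tree whose root has label $0$, and in
which every other node has the label of its parent plus or minus one.
There are $2^nC_n$ such trees with $n$ edges, where
$C_n=\frac1{n+1}\binom{2n}n$. Choose one of them uniformly at random.
In~\cite{BM}, Bousquet-M\'elou answered three questions about its labels.
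\begin{enumerate}
\item How far do they reach? If $M_n$ is the largest label, then
$M_n/n^{1/4}$ has a limit law, with explicit density and moments.
\item How often does a given value occur? If $X_n(j)$ counts the nodes
labelled $j$, and $j/n^{1/4}\to\lambda$, then $X_n(j)/n^{3/4}$ has a limit
law with an explicit Laplace transform. This is the \emph{local} limit law.
\item How often is a given value reached or exceeded? A similar statement
holds for $X_n^+(j)/n$, where $X_n^+(j)=\sum_{k\ge j}X_n(k)$. This is the
\emph{global} limit law.
\end{enumerate}
These are Theorems~9, 14 and~19 in the arXiv version of~\cite{BM}. We
restate them in full as Theorems~\ref{thm-max}, \ref{thm-local}
and~\ref{thm-global}, and prove them without using any result of that paper.

\subsection{Embedded trees and the integrated superBrownian excursion}

The rescaled empirical distribution of the labels converges to a random
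measure, the integrated superBrownian excursion (ISE)~\cite{aldous,JM}.
The first and third limit laws therefore describe the support and the
distribution function of the ISE~\cite{BM}. The second one describes its
density, as Bousquet-M\'elou and Janson proved~\cite{BMJ}.

The original proofs rest on exact enumeration. The bivariate generating
functions of $X_n(j)$ and $X_n^+(j)$ are expressed, with the help of
computer algebra, through two algebraic series of degrees $12$ and $16$.
The possible singularities of these series are read off discriminants, and
excluded one by one from the interior of a Hankel contour. Singularity
analysis~\cite{FO} then gives the limits.

Parts of the results can also be approached through the Brownian snake.
Delmas~\cite{delmas} computed in this way the moments of the supremum of
the support. Le Gall and Riera~\cite{LGR} used excursion theory to obtain
Laplace transforms of local times and occupation times under the excursion
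measure, and recovered the law of the density at~$0$. To return from there
to trees, one needs the invariance principles of~\cite{JM,BMJ}. In another
direction, there are product formulas for the number of trees with a
prescribed profile~\cite{BMC,DMD}.

The work closest to ours is that of Bouttier, Di Francesco and
Guitter~\cite{BDG1,BDG2} on trees with bounded labels, and we take three
ideas from it. The first is the product formula of
Lemma~\ref{lem-product}. The second is the change of variable that turns
coefficient extraction into a saddle point integral~\cite[Sec.~4.4]{BDG1}.
The third is that the recurrence on labels formally becomes a differential
equation~\cite[Sec.~4.3]{BDG1}. The last two are used there without error
bounds. The differential equation is also familiar for super-Brownian
motion, where a Dirac source accounts for the local time (see the remark
closing Section~3 of~\cite{LGR}). For the maximum of a branching random
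walk of unconditioned size, the passage from recurrence to differential
equation was justified by Lalley and Shao~\cite{LS}.

What we add is a stability estimate, Lemma~\ref{lem-stable}, valid on the
whole saddle point circle. It bounds the generating functions, and it shows
that an approximate solution of the recurrence is close to the true one.
This is the principle ``consistency and stability imply convergence'' of
numerical analysis. It replaces both the exact bivariate enumeration and
the study of singularities, and it treats the local and global laws at
once. It does not recover the algebraicity results of~\cite{BM}, which the
limit laws turn out not to need.

\subsection{Overview of the paper}

Section~\ref{sec-enum} gives one equation for all the generating functions.
Section~\ref{sec-max} explains how to extract their coefficients and
applies this to the largest label. Section~\ref{sec-local} contains the
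stability estimate and the local law, and Section~\ref{sec-global} the
global law. Section~\ref{sec-other} adapts the last two laws to increments
$0,\pm1$.

\medskip
We end with some notation. Sequences are indexed by $\zs$ and multiplied
termwise, $\|\cdot\|$ is the supremum norm, and $\delta_0$ is the indicator
sequence of $0$. The averaging operator $P$ is defined by
$(Pg)_j=(g_{j-1}+g_{j+1})/2$. Roots and powers are principal. All limit
laws are written as integrals along the contour
$$
\gamma=\{1+\eta e^{-i\pi/4}:\eta\ge0\}\cup\{1+\eta e^{i\pi/4}:\eta\ge0\},
$$
oriented upwards (it is called $\Gamma$ in~\cite{BM,BMJ}). Finally, we use
the continuity theorem in the following form~\cite{curtiss}: if $Y_n$ are
real random variables and $\EE(e^{aY_n})$ has a finite limit for every real
$a$, then $Y_n$ converges in distribution to some $Y$. By uniform
integrability, the moments then converge, and
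$\EE(e^{aY_n})\to\EE(e^{aY})$ for every $a\in\cs$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Enumerative results}\label{sec-enum}

\subsection{Trees with weighted labels}

For a formal power series $g(s)$, write
$$
\langle g\rangle_n=\frac1{C_n}\,[s^n]\,(1-s)(1+s)^{2n}g(s).
$$
Note that $\langle1\rangle_n=1$, since $\binom{2n}n-\binom{2n}{n-1}=C_n$.

\begin{Lemma}\label{lem-eq}
Let $x$ be a sequence of complex numbers. There is a unique sequence $f$ of
formal power series in $s$ such that
\begin{equation}\label{main-eq}
f=x+s(1+f)\,Pf .
\end{equation}
For all $j\in\zs$ and $n\ge0$, with the convention $0^0=1$,
\begin{equation}\label{expect}
\EE\Big(\prod_{k\in\zs}(1+x_{j-k})^{X_n(k)}\Big)=1+\langle f_j\rangle_n .
\end{equation}
\end{Lemma}

\begin{proof}
Equation~\eqref{main-eq} determines the coefficients of $f$ one after the
other. Let $F_j(t)$ count the trees with increments $\pm1$ and root label
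$j$, with a weight $t$ per edge and $1+x_i$ per node labelled $i$. The
relabelling $k\mapsto j-k$ shows that the left-hand side of~\eqref{expect}
is $[t^n]F_j/(2^nC_n)$. Cutting the leftmost edge at the root gives
$F=1+x+2tF\,PF$. The substitution
$$
t=\frac s{2(1+s)^2},\qquad F=(1+s)(1+f)
$$
turns this equation into~\eqref{main-eq}. Since
$\frac{dt}t=\frac{1-s}{1+s}\frac{ds}s$, the same substitution in the
residue $[t^n]F_j=\operatorname{Res}F_j\,t^{-n-1}dt$ gives
$[t^n]F_j=2^nC_n\langle1+f_j\rangle_n$.
\end{proof}

\subsection{Trees with small labels}

The series $Z=Z(s)=(1-\sqrt{1-s^2})/s$ has non-negative coefficients and
$Z(1)=1$. Hence $|Z(s)|\le Z(|s|)<1$ for $|s|<1$. It satisfies
\begin{equation}\label{Z-id}
s(Z+Z^{-1})=2,\qquad 1-sZ=\sqrt{1-s^2},\qquad (1-Z)^2=(1-s)(1+Z^2).
\end{equation}
The next formula is due to Bouttier, Di Francesco and
Guitter~\cite{BDG1,BDG2}. We include its verification.

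\begin{Lemma}\label{lem-product}
For $j\ge0$,
$$
\PP(M_n\ge j)=\langle U_j\rangle_n,\qquad\text{where}\quad
U_j=\frac{Z^j(1-Z)(1-Z^3)}{(1-Z^{j+1})(1-Z^{j+3})}.
$$
\end{Lemma}

\begin{proof}
For $x=-\delta_0$, the left-hand side of~\eqref{expect} is
$\PP(X_n(j)=0)=\PP(M_n<j)$. So it suffices to check that $f_j=-U_{|j|}$
solves~\eqref{main-eq}. The equation holds at $0$ because $f_0=-1$. For
$j\ge1$, let $\tau_k=1-Z^{j+k}$ and $\Delta=Z^j(1-Z)(1-Z^3)$. Then
$$
\tau_1\tau_3-\Delta=\tau_0\tau_4,\qquad
Z^{-1}\tau_4+Z\tau_0=(Z+Z^{-1})\tau_2 .
$$
These two identities give respectively
$$
1+f_j=\frac{\tau_0\tau_4}{\tau_1\tau_3},\qquad
s(Pf)_j=-\frac{s\Delta}2\Big(\frac{Z^{-1}}{\tau_0\tau_2}
+\frac Z{\tau_2\tau_4}\Big)=-\frac\Delta{\tau_0\tau_4},
$$
whose product is $f_j$. The case $j\le-1$ is symmetric.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The largest label}\label{sec-max}

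Let $N_n=M_n/n^{1/4}$, and for $u>0$ let
$$
H(u)=\frac{1-\cos u\cosh u}{(\cosh u-\cos u)^2}.
$$

\begin{Theorem}[{\bf The largest label}]\label{thm-max}
The sequence $N_n$ converges in distribution to a positive random variable
$N$. For $\lambda>0$, its tail $G(\lambda)=\PP(N>\lambda)$ is
\begin{equation}\label{G}
G(\lambda)=\frac{12}{i\sqrt\pi}\int_\gamma
\frac{v^5e^{v^4}}{\sinh^2(\lambda v)}\,dv
=\frac6{\sqrt\pi\,\lambda^6}\int_0^\infty H(u)\,u^5e^{-u^4/(4\lambda^4)}du,
\end{equation}
and its density is
$$
\frac{24}{i\sqrt\pi}\int_\gamma
\frac{\cosh(\lambda v)\,v^6e^{v^4}}{\sinh^3(\lambda v)}\,dv
=\frac6{\sqrt\pi\,\lambda^{11}}\int_0^\infty
H(u)\,u^5(6\lambda^4-u^4)e^{-u^4/(4\lambda^4)}du .
$$
For every real $k>0$, the moment $\EE(N_n^k)$ converges to
\begin{equation}\label{moments}
\EE(N^k)=\frac{24\sqrt\pi\,\Gamma(k+1)\,\zeta(k-1)}{2^k\,\Gamma((k-2)/4)},
\end{equation}
where the value at $k=2$ is defined by continuity. In particular,
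$\EE(N)=\frac{3\sqrt\pi}{2\Gamma(3/4)}$ and $\EE(N^2)=3\sqrt\pi$.
\end{Theorem}

\subsection{Extracting coefficients}

For $\rho\ge1$, let $\Ha_\rho$ be the branch of hyperbola
$\{\Re v>0,\ \Re(v^2)=\rho^2\}$, oriented upwards. Its points satisfy
$|v|\ge\rho$ and $|\arg v|<\pi/4$. The map
$$
s_n(v)=e^{-2v^2/\sqrt n}
$$
wraps $\Ha_\rho$ around the circle of radius $r_n=e^{-2\rho^2/\sqrt n}$.
Since $|1-e^{-z}|\le|z|$ for $\Re z\ge0$, we have on $\Ha_\rho$
\begin{equation}\label{one-s}
\sqrt n\,|1-s_n(v)|\le2|v|^2 .
\end{equation}
The following lemma serves for all three theorems.

\begin{Lemma}[{\bf Coefficient extraction}]\label{lem-transfer}
Fix $\rho\ge1$. For all large $n$, let $g_n$ be holomorphic for $|s|<r_n$,
continuous for $|s|\le r_n$, and such that
$\sqrt n\,|g_n(s_n(v))|\le K|v|^2$ on $\Ha_\rho$. Then for these $n$ we have
$|\langle g_n\rangle_n|\le c_\rho K$, where $c_\rho$ depends only on $\rho$.
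If moreover $\sqrt n\,g_n(s_n(v))\to\omega(v)$ for each $v\in\Ha_\rho$, then
\begin{equation}\label{transfer}
\langle g_n\rangle_n\longrightarrow
\frac4{i\sqrt\pi}\int_{\Ha_\rho}\omega(v)\,v^3e^{v^4}dv .
\end{equation}
\end{Lemma}

\begin{proof}
Write $2v^2=2\rho^2+i\theta$ and $s=s_n(v)$, so that
$(1+s)^2/s=4\cosh^2(v^2/\sqrt n)$. Cauchy's formula on the circle $|s|=r_n$
reads
$$
\langle g_n\rangle_n=\frac{4^n}{n^{3/2}C_n}\cdot\frac1{2\pi}
\int_{-\pi\sqrt n}^{\pi\sqrt n}
\sqrt n(1-s)\cdot\cosh^{2n}\!\Big(\frac{v^2}{\sqrt n}\Big)
\cdot\sqrt n\,g_n(s)\,d\theta .
$$
The first quotient tends to $\sqrt\pi$. In the range of integration,
$$
\Big|\cosh\frac{v^2}{\sqrt n}\Big|^{2n}
=\Big(1+\sinh^2\frac{\rho^2}{\sqrt n}-\sin^2\frac\theta{2\sqrt n}\Big)^n
\le\exp\big(\sinh^2(\rho^2)-\theta^2/\pi^2\big).
$$
With~\eqref{one-s}, this bounds the integrand by
$K(1+\theta^2)e^{-\theta^2/\pi^2}$ times a constant depending on $\rho$,
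and proves the first claim. For fixed $\theta$, the integrand tends to
$2v^2e^{v^4}\omega(v)$. We conclude by dominated convergence, using
$i\,d\theta=4v\,dv$.
\end{proof}

\noindent{\bf Remark (moving the contour).}
Both $\Ha_\rho$ and $\gamma$ lie in
$\Omega=\{\Re v\ge1,\ |\arg v|\le\pi/4\}$. If $\omega$ is holomorphic near
$\Omega$ and polynomially bounded on $\Omega$, then $\Ha_\rho$ may be
replaced by $\gamma$ in~\eqref{transfer}. Indeed, on the horizontal segment
joining the two contours at height $\eta$ we have $\Re v=|\eta|+O(1)$, hence
$|e^{v^4}|=\exp(-4\eta^4+O(|\eta|^3))$ as $|\eta|\to\infty$.

\subsection{Convergence of the distribution function}

Take $\rho=1$, $v\in\Ha_1$ and $Z=Z(s_n(v))$. The last identity
in~\eqref{Z-id}, together with~\eqref{one-s} and $\Re(1-Z)>0$, gives
$$
\sqrt n\,|1-Z|^2\le4|v|^2,\qquad n^{1/4}(1-Z)\to2v .
$$
The case $v=1$ shows that, for $n$ larger than some $n_0$, we have
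$|Z|\le Z(r_n)\le\exp(-n^{-1/4})$ on all of $\Ha_1$.

Let $\lambda>0$ and $j=\lfloor\lambda n^{1/4}\rfloor+1$. By
Lemma~\ref{lem-product}, $\PP(N_n>\lambda)=\langle U_j\rangle_n$. We have
$|Z|^j\le e^{-\lambda}$ for $n>n_0$, and $Z^j\to e^{-2\lambda v}$. As
$1-Z^3=(1-Z)(1+Z+Z^2)$, it follows that
$$
\sqrt n\,|U_j|\le\frac{12|v|^2e^{-\lambda}}{(1-e^{-\lambda})^2}
=\frac{3|v|^2}{\sinh^2(\lambda/2)},\qquad
\sqrt n\,U_j\to\frac{3v^2}{\sinh^2(\lambda v)} .
$$
On $\Omega$ we have $|\sinh(\lambda v)|\ge\sinh\lambda$. So
Lemma~\ref{lem-transfer} and the remark show that $\PP(N_n>\lambda)$ tends
to the first integral in~\eqref{G}, which we denote by $G(\lambda)$. They
also give
\begin{equation}\label{tail}
\PP(N_n>\lambda)\le\frac{3c_1}{\sinh^2(\lambda/2)}
\qquad(n>n_0,\ \lambda>0).
\end{equation}

\subsection{The limit law and its density}

The function $v^5/\sinh^2(\lambda v)$ has no pole in the closed sector
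$|\arg v|\le\pi/4$, so we may move $\gamma$ onto the rays
$v=\eta e^{\pm i\pi/4}$. Since $\Re\,\sinh^{-2}((1+i)u/2)=-2H(u)$, we obtain
$$
G(\lambda)=\frac{48}{\sqrt\pi}\int_0^\infty
H(\sqrt2\lambda\eta)\,\eta^5e^{-\eta^4}d\eta ,
$$
which is the second integral in~\eqref{G}. The function $H$ is bounded,
$H(0^+)=1/6$, and $\int_0^\infty\eta^5e^{-\eta^4}d\eta=\sqrt\pi/8$. Hence
$G(0^+)=1$. Moreover $G$ is non-increasing, as a limit of such functions,
and $G(\infty)=0$ by~\eqref{tail}. Differentiation under the integral sign
shows that $G$ is $C^1$ on $(0,\infty)$. Thus $G$ is the tail of a positive
variable $N$, which is the limit of $N_n$. The two expressions of its
density $-G'$ come from the two integrals in~\eqref{G}.

\subsection{The moments}

By~\eqref{tail} and dominated convergence,
$\EE(N_n^k)\to\EE(N^k)=k\int_0^\infty\lambda^{k-1}G(\lambda)\,d\lambda$, and
this last expression is holomorphic for $\Re k>0$. Let $k>2$ be real and
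$v\in\gamma$. Expanding $\sinh^{-2}z=4\sum_{m\ge1}me^{-2mz}$, we find
$$
\int_0^\infty\frac{\lambda^{k-1}}{\sinh^2(\lambda v)}\,d\lambda
=\frac{4\,\Gamma(k)\,\zeta(k-1)}{(2v)^k}.
$$
Hankel's formula for $1/\Gamma$, written in the variable $v^4$, gives
$$
\int_\gamma v^{5-k}e^{v^4}dv=\frac{i\pi}{2\,\Gamma((k-2)/4)}.
$$
Fubini's theorem applies because $|\sinh(\lambda v)|\ge\sinh\lambda$, and
yields~\eqref{moments} for $k>2$. The right-hand side of~\eqref{moments} is
holomorphic for $\Re k>0$, since $\zeta(k-1)/\Gamma((k-2)/4)\to1/4$ as
$k\to2$. So the formula holds for all $k>0$. The values at $k=2$ and $k=1$
follow from this limit, from $\zeta(0)=-1/2$ and from
$\Gamma(-1/4)=-4\Gamma(3/4)$. Theorem~\ref{thm-max} is proved. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A local limit law}\label{sec-local}

Let $Y_n(j)=X_n(j)/n^{3/4}$, and write $\phi(q)=q/(1+q)^2$.

\begin{Theorem}[{\bf A local limit law}]\label{thm-local}
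Let $\lambda\ge0$, and let $j_n$ be integers with $j_n/n^{1/4}\to\lambda$,
for instance $j_n=\lfloor\lambda n^{1/4}\rfloor$. Then $Y_n(j_n)$ converges
in distribution to a non-negative variable $Y(\lambda)$. The moments
converge, and so does $\EE(e^{aY_n(j_n)})$ for every $a\in\cs$. For
$|a|<4/\sqrt3$,
\begin{equation}\label{L}
\EE\big(e^{aY(\lambda)}\big)=1+\frac{48}{i\sqrt\pi}\int_\gamma
\phi\big(A(a/v^3)e^{-2\lambda v}\big)\,v^5e^{v^4}dv,
\end{equation}
where $A=A(z)$ is the solution of
\begin{equation}\label{A}
A=\frac z{24}\,\frac{(1+A)^3}{1-A},\qquad A(0)=0 .
\end{equation}
For arbitrary $a\in\cs$, formula~\eqref{L} holds with $\gamma$ replaced by
$\Ha_\rho$, for $\rho$ large enough.
\end{Theorem}

\noindent{\bf Comment.}
The function $\psi(q)=(1+q)^3/(24(1-q))$ has non-negative Taylor
coefficients, and $q/\psi(q)=4/\sqrt3$ at $q=2-\sqrt3$. By Rouch\'e's
theorem, for $|z|<4/\sqrt3$ the equation $A=z\psi(A)$ has exactly one root
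in the disc $|A|<2-\sqrt3$, and this root is simple. So $A$ is holomorphic
for $|z|<4/\sqrt3$, with $|A|<2-\sqrt3$.

\subsection{Stability of the equation}

For $0<\eps<1$ and a bounded sequence $R$, let
$$
\|R\|_\eps=\frac{|R_0|}{\sqrt\eps}+\frac1\eps\sup_{j\ne0}|R_j| .
$$

\begin{Lemma}[{\bf Stability}]\label{lem-stable}
Assume that $\|x\|_\eps\le\eps/8$. The series $f_j$ of Lemma~\ref{lem-eq}
define functions that are holomorphic for $|s|<1-\eps$ and continuous for
$|s|\le1-\eps$. For every $s$ in this closed disc, $\|f(s)\|\le\eps/4$, and
every sequence $g$ with $\|g\|\le\eps/4$ satisfies
$$
\|f(s)-g\|\le2\,\big\|g-x-s(1+g)Pg\big\|_\eps .
$$
\end{Lemma}

\begin{proof}
For $|s|\le1-\eps$, the operator $Q=(1-sP)^{-1}=\sum_ks^kP^k$ has norm at
most $1/\eps$ on bounded sequences. By~\eqref{Z-id}, the operator $1-sP$
sends $(Z^{|j|})_j$ to $\sqrt{1-s^2}\,\delta_0$. Hence
$\|Q\delta_0\|\le|1-s^2|^{-1/2}\le\eps^{-1/2}$, and therefore
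\begin{equation}\label{green}
\|QR\|\le\|R\|_\eps\qquad\text{for all bounded }R .
\end{equation}
Equation~\eqref{main-eq} says that $f$ is a fixed point of
$$
\Phi(g)=Q(x+s\,g\,Pg).
$$
On the ball $\|g\|\le\eps/4$ we have $\|\Phi(g)\|\le\eps/8+\eps/16$ and
$$
\|\Phi(g)-\Phi(g')\|\le\frac{\|g\|+\|g'\|}\eps\,\|g-g'\|
\le\frac12\|g-g'\| .
$$
So $\Phi$ is a contraction of this ball. The iterates $\Phi^m(0)$ are
holomorphic in $|s|<1$ and converge to the fixed point, uniformly for
$|s|\le1-\eps$. The Taylor expansion of the limit solves~\eqref{main-eq},
and hence is $f$. Finally $\|f-g\|\le2\|g-\Phi(g)\|$, where
$g-\Phi(g)=Q\big(g-x-s(1+g)Pg\big)$, and we apply~\eqref{green}.
\end{proof}

\subsection{From the recurrence to a differential equation}

Fix $\alpha,\beta\in\cs$, and consider the problem
\begin{equation}\label{ode}
\tfrac12w''(\xi)=2v^2w(\xi)-w(\xi)^2-\beta\,\one_{\xi<0}\quad(\xi\ne0),
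\qquad w'(0^-)-w'(0^+)=2\alpha .
\end{equation}
By a \emph{solution} we mean a continuous function $w:\rs\to\cs$ that
satisfies~\eqref{ode} and is $C^3$, with bounded derivatives, on each of
the closed half-lines $\xi\le0$ and $\xi\ge0$.

\begin{Propo}\label{prop-main}
Assume that~\eqref{ode} has a solution $w_v$ with $\sup|w_v|\le1$ whenever
$|\arg v|<\pi/4$ and $|v|$ is large enough. Then, for all large $\rho$ and
all integers $j_n$ with $j_n/n^{1/4}\to\lambda\in\rs$,
$$
\EE\exp\Big(\alpha\frac{X_n(j_n)}{n^{3/4}}+\beta\frac{X_n^+(j_n)}n\Big)
\longrightarrow1+\frac4{i\sqrt\pi}\int_{\Ha_\rho}w_v(\lambda)\,v^3e^{v^4}dv .
$$
\end{Propo}

\begin{proof}
Put $h=n^{-1/4}$ and
$x_j=\exp(\alpha h^3\one_{j=0}+\beta h^4\one_{j\le0})-1$. By
Lemma~\ref{lem-eq}, the expectation is $1+\langle f_{j_n}\rangle_n$. Let
$\eps=1-r_n$, so that $\eps\le2\rho^2h^2$ and $\eps\sim2\rho^2h^2$. Then
$$
\frac{\|x\|_\eps}\eps\longrightarrow
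\frac{|\alpha|}{(2\rho^2)^{3/2}}+\frac{|\beta|}{(2\rho^2)^2}.
$$
Take $\rho\ge2$ so large that this limit is less than $1/8$ and that $w_v$
exists for all $v\in\Ha_\rho$. For $n$ large, Lemma~\ref{lem-stable} applies
and gives $\sqrt n\,\|f(s)\|\le\rho^2/2$ for $|s|\le r_n$. This is the bound
required in Lemma~\ref{lem-transfer}, with $K=1$. It remains to find the
pointwise limit.

Fix $v\in\Ha_\rho$, and let $w=w_v$ and $s=s_n(v)=1-2v^2h^2+O(h^4)$. We
compare $f(s)$ with the sequence
$$
g_j=h^2w(jh),
$$
which satisfies $\|g\|\le h^2\le\eps/4$ for $n$ large. Its residual is
$$
R=g-x-s(1+g)Pg=(g-Pg)+(1-s)Pg-s\,g\,Pg-x .
$$
The following estimates are uniform in $j$. Since $w$ is Lipschitz,
$Pg=g+O(h^3)$. For $j\ne0$, the points $jh$ and $(j\pm1)h$ lie in the same
closed half-line, and Taylor's formula gives
$$
R_j=h^4\Big(-\tfrac12w''+2v^2w-w^2-\beta\one_{j<0}\Big)(jh)+O(h^5)=O(h^5).
$$
At the origin,
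$$
R_0=h^3\Big(\frac{w'(0^-)-w'(0^+)}2-\alpha\Big)+O(h^4)=O(h^4).
$$
Hence $\|R\|_\eps=O(h^3)$, and Lemma~\ref{lem-stable} yields
$\sqrt n\,f_j(s)=w(jh)+O(h)$. In particular
$\sqrt n\,f_{j_n}(s)\to w_v(\lambda)$, and Lemma~\ref{lem-transfer}
completes the proof.
\end{proof}

We shall build solutions of~\eqref{ode} from the classical
$\operatorname{sech}^2$ profile. For $\Re v>0$ and $|q|<1$, let
$$
W_{v,q}(\xi)=12v^2\phi(qe^{-2v\xi}),\qquad\xi\ge0 .
$$
This function has bounded derivatives, and
$|W_{v,q}|\le12|v|^2|q|/(1-|q|)^2$. Since
$$
q\frac d{dq}\phi=\frac{1-q}{1+q}\,\phi,\qquad
\Big(q\frac d{dq}\Big)^2\phi=\phi-6\phi^2,
$$
the function $W=W_{v,q}$ satisfies, with $p=(1-q)/(1+q)$,
\begin{equation}\label{W}
\tfrac12W''=2v^2W-W^2,\qquad W(0)=3v^2(1-p^2),\qquad W'(0)=-2vp\,W(0).
\end{equation}

\subsection{Proof of Theorem~\ref{thm-local}}

Take $\alpha=a\in\cs$ and $\beta=0$. For $|v|$ large, let $A=A(a/v^3)$ and
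$$
w_v(\xi)=W_{v,A}(|\xi|).
$$
By~\eqref{W}, the differential equation holds, and by~\eqref{A},
$$
w_v'(0^-)-w_v'(0^+)=48v^3\,\frac{A(1-A)}{(1+A)^3}=2a .
$$
Moreover $A=O(|v|^{-3})$, so that $\sup|w_v|=O(1/|v|)$. By
Proposition~\ref{prop-main}, $\EE(e^{aY_n(j_n)})$ converges to the
right-hand side of~\eqref{L}, taken along $\Ha_\rho$ with $\rho$ large. The
continuity theorem gives the convergence in distribution and that of the
moments. If $|a|<4/\sqrt3$, the comment following the theorem shows that
$\phi(A(a/v^3)e^{-2\lambda v})$ is holomorphic near $\Omega$ and bounded on
$\Omega$. We may then replace $\Ha_\rho$ by $\gamma$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A global limit law}\label{sec-global}

For real $\xi$, let $Y_n^+(\xi)=X_n^+(\lceil\xi\rceil)/n$.

\begin{Theorem}[{\bf A global limit law}]\label{thm-global}
Let $\lambda\ge0$, and let $j_n$ be integers with $j_n/n^{1/4}\to\lambda$,
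for instance $j_n=\lceil\lambda n^{1/4}\rceil$. Then $Y_n^+(j_n)$ converges
in distribution to a variable $Y^+(\lambda)$. The moments converge, and so
does $\EE(e^{aY_n^+(j_n)})$ for every $a\in\cs$. For $|a|<1$,
\begin{equation}\label{Lplus}
\EE\big(e^{aY^+(\lambda)}\big)=1+\frac{48}{i\sqrt\pi}\int_\gamma
\phi\big(B(a/v^4)e^{-2\lambda v}\big)\,v^5e^{v^4}dv,
\end{equation}
where
$$
B(z)=-\frac{(1-D)(1-2D)}{(1+D)(1+2D)},\qquad
D=\sqrt{\frac{1+\sqrt{1-z}}2}.
$$
For arbitrary $a\in\cs$, formula~\eqref{Lplus} holds with $\gamma$ replaced
by $\Ha_\rho$, for $\rho$ large enough. Finally, $Y_n^+(-\lambda n^{1/4})$
converges in distribution to $1-Y^+(\lambda)$.
\end{Theorem}

\noindent{\bf Comment.}
For $|z|<1$, the function $D$ is holomorphic and $\Re D>0$. Hence
$|1-D|<|1+D|$ and $|1-2D|<|1+2D|$, so that $B$ is holomorphic with $|B|<1$.

\subsection{Proof of Theorem~\ref{thm-global}}

Take $\alpha=0$ and $\beta=a\in\cs$. This time we glue two different
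profiles at the origin. For $|v|$ large, with $|\arg v|<\pi/4$, put
$z=a/v^4$ and
$$
\sigma=\sqrt{1-z},\qquad\tilde v=v\sqrt\sigma,\qquad
p=\frac{2+\sigma}{3D},\qquad\tilde p=\frac{1+2\sigma}{3D\sqrt\sigma}.
$$
Since $2D^2=1+\sigma$, we have $B(z)=(1-p)/(1+p)$. Call this number $B$,
let $\tilde B=(1-\tilde p)/(1+\tilde p)$, and define
$$
w_v(\xi)=\begin{cases}
W_{v,B}(\xi)&\text{if }\xi\ge0,\\
v^2(1-\sigma)+W_{\tilde v,\tilde B}(-\xi)&\text{if }\xi<0.
\end{cases}
$$
As $|v|\to\infty$, the numbers $1-\sigma$, $B$ and $\tilde B$ are
$O(|v|^{-4})$. Thus $\Re\tilde v>0$, the function $w_v$ is well defined, and
$\sup|w_v|=O(|v|^{-2})$.

The differential equation holds for $\xi>0$ by~\eqref{W}. It also holds for
$\xi<0$, because the constant $m=v^2(1-\sigma)$ satisfies $2v^2m-m^2=a$ and
$v^2-m=\tilde v^2$. It remains to match the two halves. Let
$\kappa=m/(3(1+\sigma))$. Using $2D^2=1+\sigma$ again, we find
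$$
W_{v,B}(0)=3v^2(1-p^2)=\kappa(1+2\sigma),\qquad
W_{\tilde v,\tilde B}(0)=3v^2\sigma(1-\tilde p^2)=-\kappa(2+\sigma).
$$
These two values differ by $3\kappa(1+\sigma)=m$, so $w_v$ is continuous. By
the last identity in~\eqref{W},
$$
w_v'(0^+)=-2vp\,\kappa(1+2\sigma),\qquad
w_v'(0^-)=-2\tilde v\tilde p\,\kappa(2+\sigma),
$$
and both are equal to $-2v\kappa(2+\sigma)(1+2\sigma)/(3D)$. Hence $w_v$
solves~\eqref{ode}.

Proposition~\ref{prop-main} and the continuity theorem now give the
convergence statements, and~\eqref{Lplus} along $\Ha_\rho$. If $|a|<1$, then
$|B(a/v^4)|\le\max_{|z|\le|a|}|B(z)|<1$ on $\Omega$, and we may replace
$\Ha_\rho$ by $\gamma$.

Finally, changing the sign of all labels shows that $X_n^+(-j)$ is
distributed as $n+1-X_n^+(j+1)$. Taking $j=\lfloor\lambda n^{1/4}\rfloor$
proves the last statement. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Another tree model}\label{sec-other}

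The proofs of the local and global laws did not use the product formula, so
they adapt easily. As an example, we prove two results that are stated
without proof in~\cite[Sec.~6.1]{BM}.

\begin{Propo}
Consider uniform labelled trees with increments $0,\pm1$, and let
$c=\sqrt{3/2}$. If $j_n/n^{1/4}\to\lambda\ge0$, then $X_n(j_n)/n^{3/4}$ and
$X_n^+(j_n)/n$ converge in distribution, with all their moments, to
$cY(c\lambda)$ and $Y^+(c\lambda)$ respectively.
\end{Propo}

\begin{proof}
Lemma~\ref{lem-eq} holds with $P$ replaced by $P^*=(1+2P)/3$, the
substitution being now $t=s/(3(1+s)^2)$. We have
$$
1-sP^*=(1-s/3)(1-s^*P),\qquad s^*=\frac{2s}{3-s},
$$
and $|s^*|\le|s|$ for $|s|\le1$. So~\eqref{green} holds for $P^*$ with an
extra factor $3/2$, while the norm of $(1-sP^*)^{-1}$ is still at most
$1/\eps$. Hence Lemma~\ref{lem-stable} holds with $\eps/12$ in place of
$\eps/8$, and $3$ in place of $2$.

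In the proof of Proposition~\ref{prop-main}, take $g_j=h^2w(cjh)$, and
replace $\alpha$ by $\alpha/c$ in the definition of $x$. Since
$P^*-1=c^{-2}(P-1)$, we again have $R_j=O(h^5)$ for $j\ne0$ and
$R_0=O(h^4)$. The proposition thus holds with $X_n(j_n)/c$ in place of
$X_n(j_n)$ and $w_v(c\lambda)$ in place of $w_v(\lambda)$. We conclude with
the same solutions $w_v$ as before.
\end{proof}

\end{document}
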